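\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\def\IA{{\rm IA}}
\def\Sp{{\rm Sp}}
\def\Aut{{\rm Aut}}
\def\Mod{{\rm Mod}}
\def\Ker{{\rm Ker\,}}
\def\calI{{\mathcal I}}
\def\calK{{\mathcal K}}
\def\dbR{{\mathbb R}}
\def\dbZ{{\mathbb Z}}

\begin{document}

\title{On finite generation of the second terms of the Johnson filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group $\IA_n$ with $n\geq 4$ or the Torelli group of a surface of genus $g\geq 4$ with one boundary component. We give a short elementary proof of the theorem, due to Ershov--He and Church--Ershov--Putman, that all subgroups between $[G,G]$ and $G$ are finitely generated. The proof rests on a product relation between partial conjugations, or between handle pushes. It requires no description of the abelianization of $G$, no algebraic groups and no quoted results on BNS invariants. It also shows that the abelianization of the Johnson kernel is a nilpotent module for all $g\geq 4$.
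\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Johnson filtrations}
Let $F_n$ be a free group of rank $n$, and let $\Sigma_g^1$ be a compact oriented surface of genus $g$ with one boundary component. The groups $\Aut(F_n)$ and $\Mod(\Sigma_g^1)$ act on the lower central quotients of $F_n$ and $\pi_1(\Sigma_g^1)$, respectively, and the kernels of these actions form the {\it Johnson filtrations}. Their first terms are $\IA_n$ and the {\it Torelli group} $\calI_g^1$. In each case the second term contains the commutator subgroup of the first. For the surface, the second term is the {\it Johnson kernel} $\calK_g^1$. It contains the {\it separating twists}, that is, the Dehn twists about separating curves, among which we count the boundary curve.

\subsection{Finite generation}
Finite generation of $\IA_n$ is due to Magnus~\cite{Ma}, and that of $\calI_g^1$ for $g\geq 3$ to Johnson~\cite{Jo2}. The first finiteness results for the second terms concerned rational homology \cite{DP,PS}. Ershov and He \cite[Theorem~1.1]{EH} then proved the following theorem for $n\geq 4$ and $g\geq 12$, and Church, Ershov and Putman~\cite{CEP} found a simpler argument valid for $g\geq 4$.

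\begin{Theorem}\label{thm:main}
Suppose that $G=\IA_n$ with $n\geq 4$ or $G=\calI_g^1$ with $g\geq 4$. Then every subgroup $K$ with $[G,G]\subseteq K\subseteq G$ is finitely generated.
\end{Theorem}

The case of closed surfaces follows by passing to a quotient. The purpose of this paper is to give a new proof of Theorem~\ref{thm:main}, based on the following notion.

\begin{Definition}
Let $\chi$ be a homomorphism from a group $G$ to an abelian group. An element or a subgroup of $G$ is {\it live} if it does not lie in $\Ker\chi$. A subgroup $H$ is {\it $\chi$-closed} if it contains the normalizer in $G$ of each of its live subgroups. A {\it seed} for $\chi$ is a live element which lies in no proper $\chi$-closed subgroup of $G$.
\end{Definition}

Note that a $\chi$-closed subgroup contains the centralizer of each of its live elements. Theorem~\ref{thm:main} follows at once from the next two results.

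\begin{Proposition}\label{prop:criterion}
Let $G$ be a finitely generated group. If every nonzero homomorphism $G\to\dbR$ has a seed, then all subgroups of $G$ containing $[G,G]$ are finitely generated.
\end{Proposition}

\begin{Theorem}\label{thm:seed}
Let $G$ be as in Theorem~\ref{thm:main}, and let $\chi$ be a non-trivial homomorphism from $G$ to an abelian group $A$. If $G=\calI_g^1$, assume that $\chi$ kills all separating twists; this is automatic for $A=\dbR$. Then $\chi$ has a seed.
\end{Theorem}

\subsection{Abelianization of the Johnson kernel}
Since $A$ is allowed to have torsion, Theorem~\ref{thm:seed} has a second application.

\begin{Corollary}\label{cor:nilp}
Let $(G,K)=(\IA_n,[\IA_n,\IA_n])$ with $n\geq 4$ or $(G,K)=(\calI_g^1,\calK_g^1)$ with $g\geq 4$. Then some power of the augmentation ideal of $\dbZ[G/K]$ annihilates $K/[K,K]$.
\end{Corollary}

For $n\geq 4$ and $g\geq 12$ this is contained in \cite[Corollary~1.5]{EH}. Gaifullin \cite[\S~1.4]{Ga} points out that the method of \cite{CEP} does not yield this property and lists the range $3\leq g\leq 11$ as open.

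\subsection{On the proof of Theorem~\ref{thm:main}}
Both earlier proofs use the criterion of Bieri, Neumann and Strebel~\cite{BNS}, and both move a given character into general position by means of the arithmetic group acting on $G/[G,G]$. In \cite{EH} this is done by a detailed study of that module. The proof for the Torelli group in \cite[\S~3]{CEP} combines Johnson's calculation of $H_1(\calI_g^1,\dbR)$, the Zariski density of $\Sp_{2g}(\dbZ)$ and the connectivity of a graph of bounding pairs.

We replace all of this by one relation. Conjugation of $F_n$ by a basis element is the product of the partial conjugations by that element. So if one partial conjugation is live, then either a second one is live or an inner automorphism is. At most three Nielsen moves then produce a seed. On a surface, partial conjugations become pushes of handles, inner automorphisms become pushes of the boundary, and the argument is the same.

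For $\IA_n$ the only result we quote is Magnus' theorem. For $\calI_g^1$ we use textbook facts about surfaces and known generating sets of $\calI_g^1$ itself (Theorem~\ref{thm:gens}). One of these, from \cite{Pu,CP}, is used in \cite{EH} but not in \cite[\S~3]{CEP}.

\subsection{Some closing comments}
Several ingredients come from earlier work. Proposition~\ref{prop:criterion} is a version of one half of the BNS criterion. We prove it in full by the path-lowering method of Bieri and Strebel (see \cite{St} and \cite[\S~2.2]{EF}). The model for a $\chi$-closed subgroup is the stabilizer of an axis in Brown's description of the BNS invariant \cite{Br}, as used in \cite{OK,EH}. Arguments that pass from live elements to their centralizers go back to \cite{MV}; see also \cite{KMM}. The idea of changing the basis so that $K_{12},K_{21},K_{34},K_{43}$ become live is from \cite{EH}. The results of \cite{EH,CEP} on deeper terms of the lower central series are not treated here.

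\vskip .2cm
{\bf Organization}. Proposition~\ref{prop:criterion} is proved in \S~\ref{sec:closed}. Theorem~\ref{thm:seed} is proved for $\IA_n$ in \S~\ref{sec:ian} and for $\calI_g^1$ in \S~\ref{sec:torelli}. These three sections are independent of each other. Corollary~\ref{cor:nilp} is proved in \S~\ref{sec:abel}.

\section{$\chi$-closed subgroups and finite generation}\label{sec:closed}

Let $G$ be a group with a finite generating set $S=S^{-1}$. By a path we mean a path in the Cayley graph, whose edges join $f$ to $fs$ for $f\in G$ and $s\in S$.

\begin{Lemma}\label{lem:rays}
Suppose that $\chi:G\to\dbR$ has a seed, and let $a,b,t\in G$ with $\chi(t)<0$. Then for large $k$ the vertices $at^k$ and $bt^k$ are joined by a path on which $\chi<0$.
\end{Lemma}

\begin{proof}
Consider sequences $(u_k)$ in $G$ with $\chi(u_k)\to-\infty$. Write $(u_k)\sim(v_k)$ if there are paths $p_k$ from $u_k$ to $v_k$ such that the maximum of $\chi$ on $p_k$ tends to $-\infty$. This is an equivalence relation, it is preserved by left multiplication by $G$, and $(u_kf)\sim(u_k)$ for all $f\in G$.

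Let $z$ be a seed. Inverting it if necessary, assume that $\chi(z)<0$. Let $H$ be the stabilizer of the class of $(z^k)$, so that $z\in H$. We claim that
\begin{equation}\label{eq:rays}
(h^k)\sim(z^k)\quad\mbox{ for all }h\in H\mbox{ with }\chi(h)<0.
\end{equation}
Indeed, reading a fixed word for $z$ repeatedly gives a path from $h^k$ to $h^kz^k$ on which $\chi\leq k\chi(h)+C$, with $C$ independent of $k$. Next take paths $p_k$ witnessing $(hz^k)\sim(z^k)$. The concatenation of $h^{k-1}p_k,\ldots,hp_k,p_k$ leads from $h^kz^k$ to $z^k$, and the maximum of $\chi$ on it is the same as on $p_k$. This proves \eqref{eq:rays}.

Now let $f$ normalize a live subgroup of $H$, and choose $h$ in that subgroup with $\chi(h)<0$. Applying \eqref{eq:rays} to $f^{-1}hf$ and to $h$, we get
$$(fz^k)\sim(f(f^{-1}hf)^k)=(h^kf)\sim(h^k)\sim(z^k).$$
So $f\in H$. Thus $H$ is $\chi$-closed, and hence $H=G$. By \eqref{eq:rays}, $(at^k)\sim(az^k)\sim(z^k)$, and likewise $(bt^k)\sim(z^k)$.
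\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Subgroups of $G/[G,G]$ are finitely generated, so it suffices to treat $L=[G,G]$. Let $\pi:G\to\dbZ^d$ be the projection onto $G/L$ modulo torsion, and call the Euclidean norm $|\pi(f)|$ the {\it height} of $f$. Let $Y_r$ be the component of $1$ in the subgraph spanned by the vertices of height at most $r$. If $L\subseteq Y_r$ for some $r$, then $L$ acts on the connected locally finite graph $Y_r$, freely and with finitely many orbits on vertices, so $L$ is finitely generated.

Otherwise, for each integer $r\geq 1$ pick an element of $L$ outside $Y_r$. Join it to $1$ by a path whose maximal height is as small as possible and, subject to this, is attained as few times as possible. Let $v_r$ be a highest vertex of this path. Its height exceeds $r$, so it is not an endpoint. After passing to a subsequence, we may assume that its neighbors on the path are $v_ra$ and $v_rb$ for fixed $a,b\in S$, and that $\pi(v_r)/|\pi(v_r)|$ converges to a unit vector $\xi$. The homomorphism $\chi(f)=\langle\xi,\pi(f)\rangle$ is nonzero, and
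\begin{equation}\label{eq:limit}
|\pi(v_rf)|-|\pi(v_r)|\longrightarrow\chi(f)\quad\mbox{ for each }f\in G.
\end{equation}
In particular, $\chi(a)\leq 0$ and $\chi(b)\leq 0$. Choose $t\in S$ with $\chi(t)<0$. By Lemma~\ref{lem:rays} there is a path
$$p=(a,\,at,\,\ldots,\,at^k,\,\ldots,\,bt^k,\,\ldots,\,bt,\,b)$$
with $\chi<0$ at every interior vertex. By \eqref{eq:limit}, for large $r$ all interior vertices of $v_rp$ are lower than $v_r$. Replacing the segment $(v_ra,v_r,v_rb)$ by $v_rp$ contradicts the choice of the path.
\end{proof}

\section{Proof of Theorem~\ref{thm:seed} for $G=\IA_n$}\label{sec:ian}

Given a basis $x_1,\ldots,x_n$ of $F_n$ and distinct indices $i,j,k$, define automorphisms
$$K_{ij}:x_i\mapsto x_j^{-1}x_ix_j,\qquad K_{ijk}:x_i\mapsto x_ix_j^{-1}x_k^{-1}x_jx_k,$$
the remaining basis elements being fixed. Magnus~\cite{Ma} proved that they generate $\IA_n$.

Let $K_{0j}$ be the inner automorphism $w\mapsto x_jwx_j^{-1}$, and for $0\leq i\leq n$ put $P_i=\langle K_{ij}: 1\leq j\leq n,\ j\neq i\rangle$. Thus $P_0$ is the group of inner automorphisms, and for $i\geq 1$ the elements of $P_i$ conjugate $x_i$ by arbitrary words in the other basis elements. The following facts are immediate:
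\begin{itemize}
\item[(A1)] $K_{02}K_{12}K_{32}\cdots K_{n2}=1$.
\item[(A2)] Let $i\neq 1,2$. Then $K_{ij}$ commutes with $K_{12}$ if $j\neq 1$, and with $K_{21}$ if $j\neq 2$.
\item[(A3)] $P_0$ is normal in $G$. For $l\geq 1$, the group $P_l$ is normalized by every Magnus generator which does not involve the index $l$.
\end{itemize}

\begin{Lemma}\label{lem:basis}
There is a basis for which $K_{12}$ and $K_{21}$ are live and, in addition, either {\rm (i)} $K_{04}$ is live or {\rm (ii)} $K_{34}$ and $K_{43}$ are live.
\end{Lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:seed} for $\IA_n$]
Let $z=K_{04}$ in case (i) and $z=K_{34}$ in case (ii), and let $H$ be a $\chi$-closed subgroup containing $z$. Applying (A2) twice, we see that $H$ contains $K_{12}$ and $K_{21}$, and then that it contains $P_i$ for all $i\neq 1,2$.

In case (i) the normal subgroup $P_0$ is live, so $H=G$. In case (ii) the live elements $K_{34}$ and $K_{43}$ lie in $H$, so by symmetry $H$ also contains $P_1$ and $P_2$. Thus $P_1,\ldots,P_4$ are live subgroups of $H$. A Magnus generator involves at most three indices, so by (A3) it normalizes one of these four subgroups. Again $H=G$.
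\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
We have $K_{ijk}=K_{ij}^{-1}\circ K'_{ij}$, where $K'_{ij}$ is defined like $K_{ij}$ using the basis with $x_i$ replaced by $x_ix_k^{-1}$. Since some Magnus generator is live, there is therefore a basis for which $K_{12}$ is live. By (A1), $K_{i2}$ is live for some $i\neq 1,2$, and after renumbering $x_3,\ldots,x_n$ we have $i=0$ or $i=3$.

If $K_{i4}$ is not live, replace $x_4$ by $x_4x_2$. This does not change $K_{12}$ and turns $K_{i4}$ into the live element $K_{i4}K_{i2}$.

Next, $K_{12}$ and $K_{21}$ act on $\langle x_1,x_2\rangle$ as the conjugations by $x_2$ and $x_1$. If $K_{21}$ is not live, replace $x_1$ by $x_1x_2$. This does not change $K_{12}$ or $K_{i4}$ and turns $K_{21}$ into the live element $K_{12}K_{21}$. Finally, if $i=3$ and $K_{43}$ is not live, replace $x_3$ by $x_3x_4$ in the same way.
\end{proof}

\section{Proof of Theorem~\ref{thm:seed} for the Torelli groups}\label{sec:torelli}

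Let $\Sigma=\Sigma_g^1$ and $G=\calI_g^1$, where $g\geq 4$. Curves are simple and closed, and $T_c$ is the Dehn twist about $c$. A {\it piece} is a connected subsurface with one boundary component, and a {\it handle} is a piece of genus one in the interior of $\Sigma$.

\begin{Theorem}\label{thm:gens}
The following hold:
\begin{itemize}
\item[(a)] {\rm (Johnson \cite{Jo1,Jo2})} $G$ is finitely generated. It is generated by the maps $T_cT_{c'}^{-1}$, where $c$ and $c'$ are disjoint non-separating curves which together bound a two-holed torus.
\item[(b)] {\rm (\cite[Proposition~4.5]{CP}, refining \cite{Pu})} Join disjoint handles $X_1,\ldots,X_g$ to a common point by arcs in their complement which meet only at that point. Let $S_I$ be a regular neighborhood of the handles $X_i$, $i\in I$, together with their arcs. Then $G$ is generated by its elements supported on the surfaces $S_I$ with $|I|=3$.
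\end{itemize}
\end{Theorem}

\subsection{Pushing subgroups}
Let $\delta$ be a separating curve or $\partial\Sigma$, and let $S$ be a side of $\delta$ of genus at least two (so $S=\Sigma$ if $\delta=\partial\Sigma$). Let $\widehat S$ be obtained from $S$ by gluing a disk to $\delta$. Denote by $P(S,\delta)\subseteq\Mod(S)\subseteq\Mod(\Sigma)$ the kernel of the map $\Mod(S)\to\Mod(\widehat S)$. The Birman exact sequence \cite[\S~4.2]{FM} describes this group:
\begin{itemize}
\item[(B1)] $P(S,\delta)$ is the fundamental group of the unit tangent bundle of $\widehat S$. The fiber corresponds to $T_\delta$, so $P(S,\delta)/\langle T_\delta\rangle\cong\pi_1(\widehat S)$.
\item[(B2)] If $c,c'$ and $\delta$ bound a pair of pants in $S$, then $T_cT_{c'}^{-1}\in P(S,\delta)$. We call it a {\it push of $\delta$ along $c$}. Up to inversion, its image in $\pi_1(\widehat S)$ is the simple loop, based in the disk, which runs once around the annulus between $c$ and $c'$.
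\end{itemize}
Thus $P(S,\delta)$ is generated by $T_\delta$ and the pushes corresponding to any set of simple loops generating $\pi_1(\widehat S)$. These elements lie in $G$, because $\delta$ is null-homologous and $c$ is homologous to $c'$. We also obtain:
\begin{itemize}
\item[(B3)] If $\chi(T_\delta)=0$, then $\chi$ induces a homomorphism $\varphi:H_1(\widehat S)\to A$, and a push along $c$ is live if and only if $\varphi([c])\neq 0$.
\end{itemize}

We use these groups in two ways. For a piece $R$ of genus at least two, put $Q_R=P(R,\partial R)$. By a {\it block} we mean a handle or $\partial\Sigma$. For a handle $X$ put $P_X=P(\Sigma\setminus{\rm Int}\,X,\partial X)$, and put $P_{\partial\Sigma}=P(\Sigma,\partial\Sigma)$. The pushes in $P_X$ are called {\it pushes of $X$}. The groups $P_X$ are the analogues of the groups $P_i$ from \S~\ref{sec:ian}, and for $R$ of genus two, $Q_R$ is the analogue of $\langle K_{12},K_{21}\rangle$. The two families are related as follows.
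\begin{itemize}
\item[(B4)] Let $c\cup c'$ bound a two-holed torus $N$. Then $T_cT_{c'}^{-1}$ is a push of any handle inside $N$. It also lies in $Q_R$, where the genus two piece $R$ is a regular neighborhood of $N$ and an arc joining $c$ to $c'$ outside $N$.
\end{itemize}
Indeed, $c$ and $c'$ bound a pair of pants with the boundary of the handle, and another with $\partial R$.

Let us check that every $\chi:G\to\dbR$ kills every separating twist $T_\delta$. If $\delta$ bounds a piece $R$ of genus $k\geq 2$, this follows from (B1), since the fiber has order $2k-2$ in the first homology of the unit tangent bundle of $\widehat R$. If $\delta$ bounds a handle, choose a genus three piece $R$ containing it and a disjoint genus two piece $R'\subset R$. Then $T_\delta T_{\partial R'}^{-1}$ is a push of $\partial R$ along a null-homologous curve, so $\chi(T_\delta)=\chi(T_{\partial R'})=0$ by (B3).

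\subsection{Constructing a seed}
From now on $\chi$ is as in Theorem~\ref{thm:seed}, so (B3) always applies.

\begin{Lemma}\label{lem:genus2}
Let $R$ be a piece of genus two such that $Q_R$ is live.
\begin{itemize}
\item[(a)] $R$ contains disjoint handles $X_1,X_2$ such that $P_{X_1}$ and $P_{X_2}$ are live.
\item[(b)] A $\chi$-closed subgroup containing $Q_R$ contains $P_X$ for every block $X$ disjoint from $R$.
\end{itemize}
\end{Lemma}

Again we first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:seed} for $\calI_g^1$]
By Theorem~\ref{thm:gens}(a) there is a live map $x=T_cT_{c'}^{-1}$, where the non-separating curves $c$ and $c'$ bound a two-holed torus $N$. The complementary surface $Y$ is connected, has genus $g-2$ and is bounded by $c$, $c'$ and $\partial\Sigma$.

\underline{Step 1}: {\it A second live push}. Choose disjoint curves $c=c_0,c_1,\ldots,c_{g-1}=c'$ in $Y$ such that $c_{i-1}$ and $c_i$ bound a two-holed torus for $i\leq g-2$, while $c_{g-2}$, $c_{g-1}$ and $\partial\Sigma$ bound a pair of pants. The analogue of (A1) is the identity
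$$x=\prod_{i=1}^{g-1}T_{c_{i-1}}T_{c_i}^{-1}.$$
Each factor is a push of a block in $Y$ along a curve homologous to $c$, and some factor is live. Let $X\subset Y$ be its block. The homomorphism $\varphi$ given by (B3) for $P_X$ then satisfies $\varphi([c])\neq 0$.

\underline{Step 2}: {\it Moving the push away from $x$}. The surface $Y\setminus X$ has genus at least $g-3\geq 1$, so it contains a curve $v$ which does not separate it. A band sum of $v$ with the boundary curve $c$ does not separate it either, and has class $[v]\pm[c]$. Hence we may assume that $\varphi([v])\neq 0$. Let $N'\subset Y$ be a regular neighborhood of $X$, $v$ and an arc joining them. The two curves separating $N'$ from the rest of $Y$ define a push $z\in P_X$ along $v$, and $z$ is live.

Since $Y\setminus N'$ is connected, it contains an arc from $c$ to $c'$. By (B4) we obtain a genus two piece $R$, disjoint from $N'$, with $x\in Q_R$.

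\underline{Step 3}: {\it The element $z$ is a seed}. Let $H$ be a $\chi$-closed subgroup containing $z$. Since $Q_R$ commutes with $z$, it lies in $H$. So $P_X\subseteq H$ by Lemma~\ref{lem:genus2}(b). If $X=\partial\Sigma$, then $P_X$ is a live normal subgroup of $G$, and $H=G$.

If $X$ is a handle, then $N'$ is a two-holed torus. The complement of $R\cup N'$ is connected, because the arc used to build $R$ joins different boundary components of $Y\setminus N'$. Thus (B4) gives a genus two piece $R'$, disjoint from $R$, with $z\in Q_{R'}$. The group $Q_{R'}$ commutes with the live element $x\in H$, so it also lies in $H$.

By Lemma~\ref{lem:genus2}(a) there are disjoint handles $X_1,X_2\subset R$ and $X_3,X_4\subset R'$ with all $P_{X_i}$ live. Each of these handles misses $R$ or $R'$, so $P_{X_i}\subseteq H$ by Lemma~\ref{lem:genus2}(b). Extend them to a system of $g$ disjoint handles and apply Theorem~\ref{thm:gens}(b). A surface $S_I$ with $|I|=3$ misses some $X_i$ with $i\leq 4$, so the elements supported on it normalize $P_{X_i}$. Hence $H=G$.
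\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:genus2}]
The homomorphism $\varphi$ on $H_1(\widehat R)=H_1(R)$ is nonzero, so there is a symplectic basis $a_1,b_1,a_2,b_2$ with $\varphi(a_1)\neq 0$. If $\varphi(a_2)=0$, replace $(a_2,b_1)$ by $(a_2+a_1,b_1-b_2)$. After that, replace $b_i$ by $b_i+a_i$ whenever $\varphi(b_i)=0$. We get a symplectic basis on each element of which $\varphi$ is nonzero.

Since $\Mod(R)$ surjects onto $\Sp_4(\dbZ)$, this basis is represented by a standard system of simple loops $\alpha_1,\beta_1,\alpha_2,\beta_2$ which are based on $\partial R$ and generate $\pi_1(R)$. For each of these four loops $u$, a thin regular neighborhood of $u\cup\partial R$ in $R$ is a pair of pants $\Pi_u$. By (B3) the corresponding push $q_u\in Q_R$ is live.

(a) Pushing $\alpha_1\cup\beta_1$ and $\alpha_2\cup\beta_2$ off the base point and thickening them gives disjoint handles $X_1$ and $X_2$. The two-holed torus complementary to $\Pi_{\alpha_2}$ in $R$ contains $X_1$, so $q_{\alpha_2}\in P_{X_1}$ by (B4). Similarly $q_{\alpha_1}\in P_{X_2}$.

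(b) Write $P_X=P(S,\delta)$, and join the base point of $\widehat S$ to that of $R$ by an embedded arc $e$ outside $R$. By van Kampen's theorem, $\pi_1(\widehat S)$ is generated by simple loops disjoint from $R$ together with the four loops $eue^{-1}$. The twist $T_\delta$ and the pushes along loops of the first kind commute with all of $Q_R$. The loop $eue^{-1}$ can be perturbed to a simple loop which misses the two curves $\partial\Pi_u\setminus\partial R$, so the corresponding push commutes with $q_u$. Thus $P_X$ is generated by elements each of which commutes with a live element of $Q_R$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:seed} and~\ref{thm:main}.

\section{The abelianization of the Johnson kernel}\label{sec:abel}

\begin{proof}[Proof of Corollary~\ref{cor:nilp}]
The ring $\Lambda=\dbZ[G/K]$ is commutative and finitely generated, hence Noetherian and Jacobson. The module $M=K/[K,K]$ is finitely generated by Theorem~\ref{thm:main}. Suppose that no power of the augmentation ideal $\Omega$ annihilates $M$. Then some maximal ideal $\mathfrak m$ contains the annihilator of $M$ but not $\Omega$. By Nakayama's lemma, $M$ surjects onto the field $V=\Lambda/\mathfrak m$. The group $G$ acts on $V$ through a non-trivial homomorphism $\chi:G\to V^\times$ which kills $K$, and by Theorem~\ref{thm:seed}, $\chi$ has a seed $z$.

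Let $\overline G$ be the quotient of $G$ by the kernel of $K\to V$. Then $V$ is normal in $\overline G$ and $\overline G/V$ is abelian. Let $C$ be the centralizer of the image $\overline z$ of $z$. Since $\chi(z)\neq 1$, the conjugation action of $V$ on the coset $\overline zV$ is simply transitive. This coset contains all conjugates of $\overline z$, so $\overline G=CV$ and $C\cap V$ is trivial.

Suppose that $cv$, with $c\in C$ and $v\in V$, normalizes a live subgroup $P$ of $C$. Since $C\cong\overline G/V$ is abelian, $v$ normalizes $P$ as well. So $[v,P]\subseteq C\cap V$ is trivial, which forces $v$ to be trivial. Therefore the preimage of $C$ in $G$ is a proper $\chi$-closed subgroup containing $z$, a contradiction.
\end{proof}

\end{document}
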